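# A one-page proof that smooth centrally symmetric 3-polytopes are IDP

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beck, Haase, Higashitani, Hofscheier, Jochemko, Katthän and Michałek proved that every smooth centrally symmetric lattice 3-polytope has the integer decomposition property. We give a short, self-contained proof by convexity and rounding. It needs no three-dimensional covering or triangulation.

## 1. Introduction

A lattice polytope $P\subset\mathbb R^d$ has the *integer decomposition property* (is *IDP*) if, for every integer $k\ge1$, each lattice point of $kP$ is a sum of $k$ lattice points of $P$.

A full-dimensional lattice polytope is *smooth* if the primitive edge directions at each vertex form a lattice basis. Equivalently, the primitive facet normals at each vertex form a basis of the dual lattice. Each facet is then smooth in the lattice of its affine hull. We call $P$ *centrally symmetric* if $P=2o-P$ for some point $o$, which need not be a lattice point.

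**Theorem.** *Let $P\subset\mathbb R^3$ be a smooth centrally symmetric lattice 3-polytope. For every integer $k\ge2$ and every $z\in kP\cap\mathbb Z^3$, there is a lattice point $v$ on the boundary of $P$ with $z-v\in(k-1)P$. Hence, by induction on $k$, the polytope $P$ is IDP.*

### Previous results

Oda [8] asked whether every smooth lattice polytope is IDP.

Beck et al. [2] proved this for centrally symmetric 3-polytopes, by covering them with lattice parallelepipeds and unimodular simplices. Their proof uses the IDP of those pieces and seven lemmas. The lemmas include the extension of unimodular triangles to unit squares, a quoted result on normal fans of parallel sections, and a unimodular covering of certain Cayley polytopes. Building on that proof, Codenotti and Santos [3] showed that smooth centrally symmetric 3-polytopes have unimodular covers.

In 2026 Oda's question was answered positively for all smooth 3-polytopes. Curtis and Liu [4] report that the first proof was found by AI and communicated to them by Michałek, and they give a shorter one. It combines four ingredients:

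- an analysis of the flips that occur as the facets move inward;
- a decomposition theorem for pairs of polygons;
- a lower bound on lattice width;
- the bound $3.972$ on the three-dimensional flatness constant [1].

This is a stronger theorem, but for centrally symmetric polytopes the simplest earlier proof I know is still that of [2].

### What is new

The contribution of this note is the proof. It rests on one observation:

> For every $v\in P$, the translate $v+(k-1)P$ contains the centre of $kP$.

So a translate contains $z$ as soon as it contains a point farther out on the ray from the centre through $z$. We choose such a point on a facet of $kP$, or at lattice distance one from it, and find $v$ by rounding. This replaces the parallelepipeds, the Cayley polytopes and the normal-fan results of [2]. The only fact about lattice polytopes that we quote is that a lattice polygon can be triangulated into unimodular triangles.

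Three ideas are retained from [2]: following a ray from the centre, using a parallelogram inside a facet, and stepping one unit inward at a triangular facet. None of the lemmas of [2] is used. Covering dilates by lattice translates is the idea behind Gubeladze's convex normality [6]; see also [7].

## 2. The proof

We start with a classical fact (see [5, §2.5]), proved here for completeness.

**Lemma.** *A smooth polygon with no two parallel edges is a triangle.*

*Proof.* List the primitive edge vectors $u_1,\dots,u_n$ counterclockwise. They wind once around the origin, cyclically consecutive ones have determinant $1$, and no two are opposite. Thus $-u_1$ lies strictly between two consecutive vectors, which we may take to be $(1,0)$ and $(0,1)$. The open third quadrant then contains $u_1$, and neither $(-1,0)$ nor $(0,-1)$ is in the list.

Let $(-a,-b)$, with $a,b\ge1$, be the counterclockwise last vector in that quadrant. Its successor is $(c,-d)$ with $c\ge1$ and $d\ge0$. Their determinant is $ad+bc=1$, so $d=0$ and $b=c=1$. The last vector in the quadrant is therefore $(-a,-1)$, and it is followed by $(1,0)$. Symmetrically, the first is $(-1,-a')$ with $a'\ge1$, and it is preceded by $(0,1)$.

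The first has argument at least $225^\circ$ and the last has argument at most $225^\circ$. So they coincide, and $n=3$. ∎

*Proof of the Theorem.* Let $o$ be the centre of $P$. The ray from $ko$ through $z$ (any ray, if $z=ko$) leaves $kP$ at a point $ky$, where $y$ lies in a facet $F$ of $P$. It suffices to find

$$
\text{a lattice point } v\in F \text{ and a point } w\in[z,ky] \text{ with } w-v\in(k-1)P. \tag{$*$}
$$

Indeed, central symmetry gives
$$ko-v=(2o-v)+(k-2)o\in(k-1)P .$$
Since $z\in[ko,w]$, convexity then gives $z-v\in(k-1)P$. By the Lemma, there are two cases.

**Case 1: $F$ has two parallel edges.** Call their direction horizontal, and let $e$ be the primitive lattice vector pointing to the right. Both edges are at least as long as $e$, so by convexity every horizontal chord of $F$ is too. Moving the right-hand boundary of $F$ by $-e$ therefore gives a lattice polygon or lattice segment $Q$ with
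$$F=Q+[0,e].$$

The segment $[y-e,y]$ meets $Q$. We claim that it meets a segment $[a,b]\subseteq Q$ with lattice endpoints. This is clear if $Q$ is a segment. Otherwise, triangulate $Q$ into unimodular triangles and take one that $[y-e,y]$ meets. The barycentric coordinates of $y-e$ and $y$ in that triangle differ by integers, so the two points cannot both be interior to it. Hence $[y-e,y]$ meets one of its sides, as claimed.

We can thus write
$$y=a+\alpha(b-a)+\beta e,\qquad \alpha,\beta\in[0,1].$$
Round $\alpha,\beta$ to nearest integers $\alpha',\beta'\in\{0,1\}$, and put $v=a+\alpha'(b-a)+\beta'e$. Since $2\alpha-\alpha'$ and $2\beta-\beta'$ lie in $[0,1]$, both $v$ and $2y-v$ lie in $[a,b]+[0,e]\subseteq F$. Therefore
$$ky-v=(2y-v)+(k-2)y\in(k-1)P,$$
and $(*)$ holds with $w=ky$.

**Case 2: $F$ is a triangle.** Choose lattice coordinates in which a vertex of $F$ is the origin, the cone of $P$ at that vertex is $\mathbb R^3_{\ge0}$, and $F\subset\{x_3=0\}$. The three facets adjacent to $F$ are given by $x_1\ge0$, $x_2\ge0$ and an inequality $c_1x_1+c_2x_2\le m+sx_3$. Here $(c_1,c_2,-s)$ is a primitive integer vector, and $c_1,c_2,m$ are positive integers. Smoothness at the other two vertices of $F$ gives $c_1=c_2=1$. So
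$$P\subseteq C:=\{x\in\mathbb R^3_{\ge0} : x_1+x_2\le m+sx_3\}.$$

We have $s\ge1$. Otherwise the projection of $P$ along the $x_3$-axis would be the triangle $F$, which is not centrally symmetric.

The three edges of $P$ leaving $F$ run along the three unbounded edges of $C$. They end at lattice points, so they reach the height $x_3=1$. By convexity,
$$C\cap\{x_3\le1\}\subseteq P. \tag{$**$}$$

If $z_3=0$, let $w=z$. Otherwise $z_3\ge1$, and we let $w$ be the point of $[z,ky]$ with $w_3=1$. Put
$$w_0=km+sw_3-w_1-w_2 .$$
Since $w\in kP$, the numbers $w_0,w_1,w_2$ are nonnegative. If $z_3=0$, they are integers with sum $km$. Otherwise their sum is $km+s\ge m+2$, and rounding all three down loses less than $3$. Either way,
$$\lfloor w_0\rfloor+\lfloor w_1\rfloor+\lfloor w_2\rfloor\ge m .$$

Choose integers $0\le v_i\le w_i$ with $v_0+v_1+v_2=m$. Then $v=(v_1,v_2,0)$ is a lattice point of $F$. The point $p=w-v$ has nonnegative coordinates, $p_3\le1$, and
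$$(k-1)m+sp_3-p_1-p_2=w_0-v_0\ge0 .$$
By $(**)$, the point $p/(k-1)$ lies in $P$. This proves $(*)$. ∎

**Remark.** Case 1 does not use smoothness, and Case 2 uses it only at the vertices of $F$. The Theorem therefore holds for every centrally symmetric lattice 3-polytope $P$ in which each facet either has two parallel edges or is a triangle at whose vertices $P$ is smooth.
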